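\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\ns}{\mathrm{X}}
\newcommand{\nss}{\mathrm{Y}}
\newcommand{\ab}{\mathrm{Z}}
\newcommand{\cu}{\mathrm{C}}

\begin{document}

\title[A short proof of the primary decomposition of finite nilspaces]{A short proof of the primary decomposition of finite nilspaces, and of two inverse theorems in bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy showed that every finite nilspace $\ns$ is, in a unique way, a product of nilspaces of prime-power order. Their proof is an induction that rests on averaging cocycles over spaces of cubes and tricubes. We give a short direct proof. Join two points by a morphism $\mb{Z}\to\ns$, and evaluate it at an integer congruent to $1$ modulo a high power of $p$ and to $0$ modulo high powers of the other relevant primes. The result depends only on the two points, and the binary operations obtained in this way give both the decomposition and its uniqueness. We also shorten the proofs of the two inverse theorems that the same authors obtained for Gowers norms on abelian groups of bounded torsion.
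\end{abstract}

\maketitle

\section{Introduction}

\noindent Nilspaces, introduced in \cite{ACS}, are the structures that account for large Gowers norms on general abelian groups \cite{CS}. When the group has \emph{torsion $m$}, meaning that $mx=0$ for all its elements $x$, the relevant nilspaces are finite. Motivated by a question of Jamneshan, Shalom and Tao \cite[Question 1.9]{JST1}, Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} proved a structure theorem for finite nilspaces and two inverse theorems in this setting. We give simpler proofs of all three, our main concern being the first. Throughout, $k$ and $m$ are positive integers, and $\mc{P}(m)$ is the set of prime divisors of $m$.

\begin{defn}
A $k$-step nilspace is a \emph{$p$-nilspace} if its structure groups are $p$-groups. It is \emph{$m$-torsion} if its structure groups have torsion $m$.
\end{defn}

\begin{theorem}[{Primary decomposition \cite[Theorem 1.4]{CGS}}]\label{thm:main}
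Every finite $k$-step nilspace $\ns$ is isomorphic to a product $\prod_{p\in\mc{P}(|\ns|)}\ns_p$ of $k$-step $p$-nilspaces $\ns_p$. The factors are unique up to isomorphism.
\end{theorem}

\noindent An ergodic analogue had been found in \cite[Theorem 2.3]{JST1}. The proof in \cite[\S 3]{CGS}, the only one we know of, is a double induction on the step and on the number of primes. Its inductive step decomposes a cocycle on a product of nilspaces, using two averaging operators, measure-preservation results for spaces of morphisms, and tricubes. Uniqueness is proved there separately, using the theory of free nilspaces.

We imitate instead the classical fact that the $p$-part of an element $x$ of a finite group is a power $x^{e_p}$. The sequence of powers of $x$ is replaced by a \emph{line}, that is, a morphism $g:\mb{Z}\to\ns$. Two points are usually joined by many lines, but we show that
\[
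x*_p y:=g(e_p),\qquad\text{where } g(0)=x,\ g(1)=y,
\]
does not depend on the choice of $g$. The factor $\ns_p$ is then $o*_p\ns$ for any point $o$. (Encoding a direct product by a binary operation is a standard device in universal algebra; see \cite[Chapter 4]{MMT}.)

Our one tool is Proposition \ref{prop:cover}, which presents $\ns$ as the image of a finite abelian group in such a way that lines lift. In substance this statement is due to Szegedy \cite[Theorems 6 and 7]{Sz}; see also \cite[Theorem 4.4]{CGSfree}. It is deduced there from a splitting theorem for extensions of free nilspaces, which in \cite{Sz} rests on the theory of lifting translations. We prove it directly by completing corners, adding weights to a technique used for $\mb{Z}^n$ in \cite[Appendix A]{CGSp}. As a result, the proof of Theorem \ref{thm:main} in Section \ref{sec:prim} assumes only the nilspace axioms and the two basic facts (A) and (B) stated there.

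We now turn to the inverse theorems. A map between abelian groups is \emph{polynomial of degree at most $k$} if it is annihilated by any $k+1$ of the operators $\partial_hP(x)=P(x+h)-P(x)$. We write $e(t)=e^{2\pi i t}$.

\begin{theorem}[{\cite[Theorem 1.9]{CGS}}]\label{thm:U3}
Given $m$ and $\delta>0$, there is $\varepsilon>0$ with the following property. If $\ab$ is a finite $m$-torsion abelian group and $f:\ab\to\mb{C}$ is $1$-bounded with $\|f\|_{U^3}>\delta$, then $|\mb{E}_{x\in\ab}f(x)e(-P(x))|>\varepsilon$ for some polynomial $P:\ab\to\mb{R}/\mb{Z}$ of degree at most $2$.
\end{theorem}

\noindent The proof in \cite{CGS} needs a proposition on complemented subgroups, and so does the alternative route through \cite{JT} recorded in \cite[Remark 4.9]{CGS}. In Section \ref{sec:U3} we replace that proposition by a pigeonhole argument of a few lines. We also avoid the reduction to $p$-groups.

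For the last result, let $\tau:B\to\ab$ be a surjective homomorphism of finite abelian groups, and let $\psi=e(P)$ with $P:B\to\mb{R}/\mb{Z}$ of degree at most $k$. Following \cite{Sz}, the function $\psi_{*\tau}(x)=\mb{E}_{y\in\tau^{-1}(x)}\psi(y)$ is called a \emph{projected phase polynomial of degree $k$}.

\begin{theorem}[{\cite[Theorem 1.12]{CGS}}]\label{thm:proj}
Given $k,m$ and $\delta>0$, there is $\varepsilon>0$ with the following property. If $\ab$ is a finite $m$-torsion abelian group and $f:\ab\to\mb{C}$ is $1$-bounded with $\|f\|_{U^{k+1}}\ge\delta$, then $|\mb{E}_{x\in\ab}f(x)\overline{\psi_{*\tau}(x)}|\ge\varepsilon$ for some projected phase polynomial $\psi_{*\tau}$ of degree $k$, where the domain of $\tau$ has the same rank as $\ab$ and has torsion $m^{k^2+k}$.
\end{theorem}

\noindent We prove this in Section \ref{sec:proj}. The outline is that of \cite{Sz,CGS}, and the saving comes from the direct proof of Proposition \ref{prop:cover}. As in \cite{CGS}, Theorems \ref{thm:U3} and \ref{thm:proj} start from the general inverse theorem of \cite{CS}, which we quote in Section \ref{sec:red}. Both also follow from a later and much longer ergodic argument of Jamneshan, Shalom and Tao \cite{JST2}, which we do not use.

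\section{The primary decomposition}\label{sec:prim}

\noindent We write $\db{n}=\{0,1\}^n$, $\mb{N}_0=\{0,1,2,\dots\}$, $\mb{Z}_N=\mb{Z}/N\mb{Z}$ and $v^S=\prod_{s\in S}v_s$. The set $\mb{N}_0^n$ is ordered coordinatewise, and $|a|$ is the sum of the coordinates of $a$.

A \emph{nilspace} is a nonempty set $\ns$ with sets of \emph{cubes} $\cu^n(\ns)\subset\ns^{\db{n}}$, subject to three axioms.
\begin{itemize}
\item \emph{Composition.} If $c\in\cu^n(\ns)$ and each coordinate of $\theta:\db{n'}\to\db{n}$ has the form $0$, $1$, $v_s$ or $1-v_s$, then $c\circ\theta$ is a cube.
\item \emph{Ergodicity.} Every map $\db{1}\to\ns$ is a cube.
\item \emph{Completion.} Every \emph{corner}, that is, every map $\db{n}\setminus\{1^n\}\to\ns$ whose restrictions to the faces $\{v_s=0\}$ are cubes, extends to a cube.
\end{itemize}
It is \emph{$k$-step} if completion is unique for $n=k+1$. A \emph{morphism} is a map taking cubes to cubes. For an abelian group $A$, the nilspace $\mc{D}_i(A)$ has as cubes the maps $v\mapsto\sum_{|S|\le i}v^Sa_S$ with $a_S\in A$. Unless otherwise stated an abelian group carries the structure $\mc{D}_1$, and its morphisms into $\mc{D}_i(A)$ are the polynomial maps of degree at most $i$.

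We use two standard facts about a $k$-step nilspace $\ns$, from \cite{ACS}; see \cite[\S 3.2]{C1}, in particular Lemma 3.2.4 and Theorem 3.2.19 there.
\begin{enumerate}
\item[(A)] For $i\ge1$, write $x\sim_{i-1}y$ if there are two $i$-cubes that take the values $x$ and $y$ at some vertex and agree at all the others. This is an equivalence relation. It holds if and only if the map on $\db{i}$ equal to $y$ at $1^i$ and to $x$ elsewhere is a cube. All points are related by $\sim_0$, and $\sim_i$ is equality for $i\ge k$.
\item[(B)] Let $\pi_i$ be the quotient map of $\sim_i$. Then $\pi_i(\ns)$, with the images of the cubes of $\ns$, is an $i$-step nilspace. For $1\le i\le k$, an abelian group $\ab_i=\ab_i(\ns)$, the \emph{$i$-th structure group}, acts freely on $\pi_i(\ns)$, and its orbits are the fibres over $\pi_{i-1}(\ns)$. The cubes of $\pi_i(\ns)$ lying over a given cube of $\pi_{i-1}(\ns)$ form one orbit of the group of cubes of $\mc{D}_i(\ab_i)$. In particular each fibre is a copy of $\mc{D}_i(\ab_i)$, and $|\ns|=\prod_i|\ab_i|$.
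\end{enumerate}

For $L\geq 1$ the number $L/\gcd(L,j)$ divides $\binom{L}{j}$, and for $1\le j\le k$ no prime divides $j$ more than $k-1$ times. Hence $m^{s+1}$ divides $\binom{m^{s+k}}{j}$ for $s\ge0$ and $1\le j\le k$. By Newton's interpolation formula,
\begin{equation}\label{eq:per}
\begin{gathered}
\text{a polynomial sequence of degree at most $k$}\\
\text{in an $m^{s+1}$-torsion abelian group has period $m^{s+k}$.}
\end{gathered}
\end{equation}
From now on we set $N=m^{k^2}$. The next lemma is essentially \cite[Lemma 2.6]{Sz}.

\begin{lemma}\label{lem:per}
Let $\ns$ be an $m$-torsion $k$-step nilspace. Suppose that $g:\mb{N}_0\to\ns$ takes every map $v\mapsto t+h_1v_1+\dots+h_nv_n$ with $t,h_1,\dots,h_n\in\mb{N}_0$ to a cube. Then $g$ has period $N$. In particular every line in $\ns$ has period $N$.
\end{lemma}

\begin{proof}
Suppose that $\pi_{i-1}\circ g$ has period $L$. For each $t$, the sequence $s\mapsto\pi_i(g(t+sL))$ lies in one fibre $\mc{D}_i(\ab_i)$, and its differences of order $i+1$ vanish. By \eqref{eq:per}, $\pi_i\circ g$ has period $Lm^k$. Apply this for $i=1,\dots,k$, starting from $L=1$.
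\end{proof}

We shall cover $\ns$ by a nilspace $G=\prod_{j=1}^r\mc{D}_{d_j}(\mb{Z}_N)$ with \emph{weights} $d_j\in\{1,\dots,k\}$. Let $b_1,\dots,b_r$ be the standard basis, and let $G_i$ be the subgroup generated by the $b_j$ with $d_j\ge i$. Thus $G_0=G_1=G$ and $G_i=0$ for $i>k$. The cubes of $G$ are the maps $v\mapsto\sum_Sv^Sw_S$ with $w_S\in G_{|S|}$, and they form a group. Writing $\binom{x}{a}=\prod_s\binom{x_s}{a_s}$, every map
\begin{equation}\label{eq:P}
P:\mb{Z}^n\to G,\qquad P(x)=\sum_{a\in\mb{N}_0^n}\binom{x}{a}w_a\quad\text{with } w_a\in G_{|a|},
\end{equation}
is a morphism, because $\binom{x}{a}$ is an integer-valued polynomial of degree $|a|$.

\begin{proposition}\label{prop:cover}
Let $\ns$ be a finite $m$-torsion $k$-step nilspace. There is a nilspace $G$ as above, with $r\le k|\ns|$, and a surjective morphism $\Phi:G\to\ns$ with the following properties.
\begin{enumerate}
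\item[(i)] Every cube of $\ns$ equals $\Phi\circ q$ for some cube $q$ of $G$.
\item[(ii)] Every morphism $\phi:\mb{Z}^n\to\ns$ equals $\Phi\circ P$ for some $P$ as in \eqref{eq:P}. If $n=1$, then $P(0)$ and $P(1)$ may be any prescribed preimages of $\phi(0)$ and $\phi(1)$.
\end{enumerate}
\end{proposition}

\noindent We deduce Theorem \ref{thm:main} first, and prove the proposition in Subsection \ref{sub:cover}.

\subsection{Splitting a nilspace along lines}
For $p\in\mc{P}(m)$ write $k!N=p^\alpha M$ with $p\nmid M$, and fix a positive integer $e_p$ with $e_p\equiv1\pmod{p^\alpha}$ and $e_p\equiv0\pmod M$. On any $N$-torsion abelian group, multiplication by $e_p$ is the projection onto the $p$-component. Since $k!N$ divides $e_p(e_p-1)$, we also have
\begin{equation}\label{eq:binom}
\binom{e_p}{i}\equiv0\pmod N\qquad\text{for }2\le i\le k.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\ns$ be a finite $m$-torsion $k$-step nilspace and let $p\in\mc{P}(m)$. Any $x,y\in\ns$ are joined by a line $g$ with $g(0)=x$ and $g(1)=y$, and the point $x*_py:=g(e_p)$ is the same for all such lines. With $\Phi$ as in Proposition \ref{prop:cover}, we have
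\begin{equation}\label{eq:star}
\Phi(u)*_p\Phi(u')=\Phi\big((1-e_p)u+e_pu'\big)\qquad\text{for all }u,u'\in G.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=\Phi(u)$ and $y=\Phi(u')$. One such line is $t\mapsto\Phi(u+t(u'-u))$. By Proposition \ref{prop:cover}(ii), every such line has the form
\[
g(t)=\Phi\Big(u+t(u'-u)+\sum_{i=2}^k\binom{t}{i}w_i\Big).
\]
At $t=e_p$ the last sum vanishes by \eqref{eq:binom}.
\end{proof}

\noindent The definition of $*_p$ does not involve $\Phi$. Since morphisms take lines to lines, \emph{every morphism between finite $m$-torsion $k$-step nilspaces respects $*_p$}.

\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition \ref{prop:cover}]
Let $m=|\ns|$ and $\mc{P}(m)=\{p_1,\dots,p_s\}$. By (B), every $k$-step nilspace whose cardinality divides $m$ is $m$-torsion, and so carries the operations $*_p$.

\emph{The factors.} Put $o=\Phi(0)$ and $\rho_p(x)=o*_px$. By \eqref{eq:star} we have $\rho_p(\Phi(u))=\Phi(e_pu)$. Hence $\rho_p$ is idempotent, and it is a morphism because cubes lift to $G$. Let $\ns_p=\rho_p(\ns)=\Phi(e_pG)$, with those cubes of $\ns$ that lie in it. A corner in $\ns_p$ can be completed in $\ns$ and then mapped back by $\rho_p$, so $\ns_p$ is a $k$-step nilspace.

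\emph{The isomorphism.} Consider the morphism $\rho=(\rho_p)_p:\ns\to\prod_p\ns_p$, and define a map in the opposite direction by
\[
\mu\big((x_p)_p\big)=\big(\cdots((o*_{p_1}x_{p_1})*_{p_2}x_{p_2})\cdots\big)*_{p_s}x_{p_s}.
\]
If $x_p=\Phi(u_p)$ for each $p$, then \eqref{eq:star} gives $\mu((x_p)_p)=\Phi(\sum_pe_pu_p)$. This formula shows that $\mu$ is a morphism, again because cubes lift. It also shows that $\mu$ and $\rho$ are mutually inverse, since the $e_p$ act on $G$ as complementary projections. Thus $\ns\cong\prod_p\ns_p$, and in particular $|\ns_p|$ divides $m$.

\emph{The structure groups.} By \eqref{eq:star}, the identity $x*_py=y$ holds on $\ns_p$. It therefore holds on each quotient $\pi_i(\ns_p)$. For $x\in\pi_i(\ns_p)$ and $z\in\ab_i(\ns_p)$, the line $t\mapsto x+tz$ gives
\[
x+z=x*_p(x+z)=x+e_pz.
\]
So $z=e_pz$, and $\ab_i(\ns_p)$ is a $p$-group.

\emph{Uniqueness.} Suppose that $\ns$ is identified with a product $\prod_{\ell\in\mc{P}(m)}\nss_\ell$ of $k$-step $\ell$-nilspaces. By Lemma \ref{lem:per}, lines in $\nss_\ell$ have period $|\nss_\ell|^{k^2}$, which is a power of $\ell$ dividing $N$. Modulo this period, $e_p$ is $1$ if $\ell=p$ and $0$ otherwise. Hence $x*_py$ is obtained from $x$ by replacing its $p$-coordinate with that of $y$. So $\ns_p=o*_p\ns$ is the copy of $\nss_p$ passing through $o$.
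\end{proof}

\subsection{Construction of the cover}\label{sub:cover}
It remains to prove Proposition \ref{prop:cover}. Fix $\ns$ as in its statement, and a point $o\in\ns$.

\begin{lemma}\label{lem:free}
Let $G=\prod_{j=1}^r\mc{D}_{d_j}(\mb{Z}_N)$, and let $z_1,\dots,z_r\in\ns$ satisfy $z_j\sim_{d_j-1}o$. Then there is a morphism $\Phi:G\to\ns$ with $\Phi(0)=o$ and $\Phi(b_j)=z_j$ for all $j$.
\end{lemma}

\begin{proof}
We first define $\Phi$ on $\mb{N}_0^r$. Call $q:\db{n}\to\mb{N}_0^r$ a \emph{positive cube with top $u$} if, for each $j$, its $j$-th coordinate is a sum of $u_j$ monomials $v^S$ with $|S|\le d_j$. Repeated monomials and $S=\emptyset$ are allowed. Let $q_u$ be such a cube in which the monomials of the $j$-th coordinate have degree exactly $d_j$, and each of the $n=\sum_jd_ju_j$ variables occurs exactly once overall. Every positive cube with top $u$ arises from $q_u$ by substituting variables or the constant $1$ for its variables. So if $\Phi\circ q_u$ is a cube, then $\Phi\circ q$ is a cube for every positive cube $q$ with top $u$.

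We choose $\Phi(u)$ by induction on $|u|$ so that $\Phi\circ q_u$ is a cube. The prescribed values at $0$ and $b_j$ have this property, by (A). Let $|u|\ge2$. We have $q_u(v)<u$ for $v\ne1^n$, and each face $\{v_s=0\}$ of $q_u$ is a positive cube whose top is some $u-b_j$. Hence the values of $\Phi\circ q_u$ already defined form a corner. Let $\Phi(u)$ be any point that completes it.

Now $\Phi$ takes all positive cubes to cubes. Lemma \ref{lem:per} therefore applies to each sequence $t\mapsto\Phi(u+tb_j)$, so $\Phi$ descends to $G$. It is a morphism because every cube of $G$ is the reduction modulo $N$ of a positive cube.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Take one basis vector $b_{i,z}$, of weight $i$, for each pair $(i,z)$ with $1\le i\le k$ and $z\sim_{i-1}o$. Lemma \ref{lem:free} gives a morphism with $\Phi(0)=o$ and $\Phi(b_{i,z})=z$. The pairs with $i=1$ make it surjective. We claim that for all $i\ge1$ and $u\in G$,
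\begin{equation}\label{eq:fib}
\text{if } y\sim_{i-1}\Phi(u),\text{ then } y=\Phi(u+w)\text{ for some } w\in G_i.
\end{equation}
This is trivial for $i>k$, and we argue by downward induction on $i$. For $(v_0,v)\in\db{1}\times\db{i}$ put
\[
c(0,v)=o\ \text{ and }\ c(1,v)=\Phi(u)\quad\text{for } v\ne1^i,\qquad c(1,1^i)=y.
\]
The face $\{v_0=1\}$ is a cube by (A), and the faces $\{v_s=0\}$, $1\le s\le i$, are cubes by ergodicity and composition. So $c$ is a corner, up to reflecting $v_0$, and some value $c(0,1^i)=z$ completes it. The face $\{v_0=0\}$ shows that $z\sim_{i-1}o$. The cube
\[
(v_0,v)\mapsto\Phi(v_0u+v_1\cdots v_i\,b_{i,z})
\]
agrees with $c$ except possibly at $(1,1^i)$. Hence $y\sim_i\Phi(u+b_{i,z})$, and the case $i+1$ of \eqref{eq:fib} proves the claim.

Now let $\phi$ be a cube on $D=\db{n}$, or the restriction to $D=\mb{N}_0^n$ of a morphism on $\mb{Z}^n$. We choose $w_a\in G_{|a|}$ for $a\in D$, by induction on $|a|$, so that
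\begin{equation}\label{eq:interp}
\phi(a)=\Phi\Big(\sum_{a'\le a}\binom{a}{a'}w_{a'}\Big).
\end{equation}
Let $w_0$ be any preimage of $\phi(0)$. For $a\ne0$, put $P'(x)=\sum_{a'<a}\binom{x}{a'}w_{a'}$. Then $\phi$ and $\Phi\circ P'$ agree at all points of $D$ strictly below $a$. Let $q_a:\db{|a|}\to D$ be as in the proof of Lemma \ref{lem:free}, with all weights equal to $1$. The cubes $\phi\circ q_a$ and $\Phi\circ P'\circ q_a$ agree away from the top vertex, so $\phi(a)\sim_{|a|-1}\Phi(P'(a))$. Now \eqref{eq:fib} provides $w_a$.

By \eqref{eq:interp}, the map $P(x)=\sum_{a\in D}\binom{x}{a}w_a$ satisfies $\Phi\circ P=\phi$ on $D$. For $D=\db{n}$ this is (i). For $D=\mb{N}_0^n$ the equality extends to $\mb{Z}^n$, since both sides are periodic by Lemma \ref{lem:per}. Finally, when $n=1$ the elements $w_0,w_1\in G$ are constrained only by $\Phi(w_0)=\phi(0)$ and $\Phi(w_0+w_1)=\phi(1)$. This gives (ii).
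\end{proof}

\noindent The proof of Theorem \ref{thm:main} is now complete.

\section{Reduction of the inverse problem to finite nilspaces}\label{sec:red}

\noindent A nilspace $\nss$ is \emph{compact of finite rank} (\textsc{cfr}) if it is a compact metrizable space with closed cube sets, and its structure groups are compact Lie groups. Each $\cu^n(\nss)$ then carries a Haar probability measure, which has full support \cite[\S 2.2]{C2}. Fix metrics for the weak topologies on the probability measures on these sets. A morphism $\phi$ from a finite abelian group to $\nss$ is \emph{$\beta$-balanced} if, for every $n\le1/\beta$, the image under $\phi$ of the uniform measure on $n$-cubes is within $\beta$ of Haar measure. As in \cite{CS}, fix a list $\nss(1),\nss(2),\dots$ of the $k$-step \textsc{cfr} nilspaces up to isomorphism. We quote the following special case of the general inverse theorem.

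\begin{theorem}[{\cite[Theorem 5.2]{CS}}]\label{thm:CS}
Given $k$, $\delta\in(0,1]$ and $\beta:\mb{N}\to\mb{R}_{>0}$, there is $M$ with the following property. If $f$ is a $1$-bounded function on a finite abelian group $\ab$ and $\|f\|_{U^{k+1}}\ge\delta$, then there are $j\le r\le M$, a $\beta(r)$-balanced morphism $\phi:\ab\to\nss(j)$ and a $1$-bounded $F:\nss(j)\to\mb{C}$ such that
\begin{equation}\label{eq:corr}
\big|\mb{E}_{x\in\ab}f(x)\overline{F(\phi(x))}\big|\ge\eta:=\tfrac12\delta^{2^{k+1}}.
\end{equation}
\end{theorem}

\noindent The next lemma is \cite[Proposition 2.2]{CGS}, which extends \cite[Proposition 2.3]{CGSp}. We prove it by counting.

\begin{lemma}\label{lem:tors}
Suppose that a $k$-step \textsc{cfr} nilspace $\nss$ admits $\beta$-balanced morphisms from finite $m$-torsion abelian groups for arbitrarily small $\beta$. Then $\nss$ is $m$-torsion and finite.
\end{lemma}

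\begin{proof}
The $n$-cubes of $\nss$ that extend to a morphism $\mb{Z}^n\to\nss$ of period $m$ in each coordinate form a closed set, by compactness. This set contains every image of a cube of an $m$-torsion group under a morphism. It therefore has Haar measure $1$, and so equals $\cu^n(\nss)$. It follows that every cube of every $\pi_i(\nss)$ extends to an $m$-periodic morphism.

We show by induction on $i$ that $\ab_i$ has torsion $m$; being a compact Lie group, it is then finite. So we may assume that $W=\pi_{i-1}(\nss)$ is finite. Fix $y\in\pi_i(\nss)$ and $z\in\ab_i$. For each family $\mc{S}$ of $i$-element subsets of $\{1,\dots,n\}$, extend the cube $v\mapsto y+\sum_{S\in\mc{S}}v^Sz$ to an $m$-periodic morphism $\psi_{\mc{S}}:\mb{Z}^n\to\pi_i(\nss)$.

Since $W$ is $(i-1)$-step, the cubes $q_a$ show that a periodic morphism $\mb{Z}^n\to W$ is determined by its values at the points $a\in\mb{N}_0^n$ with $|a|<i$. There are at most $(n+1)^{i-1}$ such points. For large $n$ we have $2^{\binom{n}{i}}>|W|^{(n+1)^{i-1}}$, so there are $\mc{S}\ne\mc{S}'$ such that $\psi_{\mc{S}}$ and $\psi_{\mc{S}'}$ have the same projection to $W$. By (B), their difference is an $m$-periodic polynomial $Q:\mb{Z}^n\to\ab_i$ of degree at most $i$. The expression $\partial_{h_1}\cdots\partial_{h_i}Q(0)$ is additive in $h_1$ and vanishes for $h_1\in m\mb{Z}^n$. It equals $\pm z$ when $h_1,\dots,h_i$ are the basis vectors indexed by a set belonging to just one of $\mc{S},\mc{S}'$. Hence $mz=0$.
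\end{proof}

\begin{proposition}\label{prop:red}
Given $k,m$ and $\delta\in(0,1]$, there is $C$ with the following property. If $f$ is a $1$-bounded function on a finite $m$-torsion abelian group $\ab$ and $\|f\|_{U^{k+1}}\ge\delta$, then \eqref{eq:corr} holds for some $m$-torsion $k$-step nilspace $\ns$ with $|\ns|\le C$, some morphism $\phi:\ab\to\ns$ and some $1$-bounded $F:\ns\to\mb{C}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tors} we can choose $\beta(r)$ so small that, among $\nss(1),\dots,\nss(r)$, only finite $m$-torsion nilspaces admit a $\beta(r)$-balanced morphism from a finite $m$-torsion group. Apply Theorem \ref{thm:CS}, and let $C$ bound the cardinalities of the finite nilspaces among $\nss(1),\dots,\nss(M)$.
\end{proof}

Both inverse theorems will end with the same standard step. Let $P:B\to A$ be a map between finite abelian groups, let $f:B\to\mb{C}$, and let $h:A\to\mb{C}$ be $1$-bounded. The Fourier expansion of $h$ shows that
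\begin{equation}\label{eq:four}
\max_{\chi\in\widehat{A}}\big|\mb{E}_{y\in B}f(y)\overline{\chi(P(y))}\big|\ \ge\ |A|^{-1}\big|\mb{E}_{y\in B}f(y)\overline{h(P(y))}\big|.
\end{equation}
If $P$ has degree at most $k$, then each $\chi\circ P$ is a polynomial phase of degree at most $k$.

\section{Quadratic phases and the $U^3$-norm}\label{sec:U3}

\noindent The following lemma takes the place of \cite[Proposition 4.4]{CGS} and its two auxiliary lemmas.

\begin{lemma}\label{lem:comp}
Let $\theta:\ab\to A$ be a homomorphism of finite abelian groups, where $\ab$ has torsion $m$. Then $\ab$ has an idempotent endomorphism $\sigma$ with $\theta\circ\sigma=\theta$ and $|\sigma(\ab)|\le m^{m|A|}$.
\end{lemma}

\begin{proof}
Write $\ab=\bigoplus_j\langle g_j\rangle$. Put two generators in the same class if they have the same order and the same image under $\theta$. There are at most $m|A|$ classes. Choose a representative in each, and let $\sigma$ send every $g_j$ to the representative of its class. This defines a homomorphism because the orders agree, and the stated properties follow.
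\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U3}]
Apply Proposition \ref{prop:red} with $k=2$. The map $\pi_1\circ\phi$ is affine. Apply Lemma \ref{lem:comp} to its linear part $\theta:\ab\to\ab_1(\ns)$, and put $K=\sigma(\ab)$. We have $\theta(x-\sigma x)=0$ for all $x$. So for each $t\in K$, the morphism $x\mapsto\phi(t+x-\sigma x)$ takes values in a single fibre of $\pi_1$. By (B) it equals $\phi(t)+Q_t(x)$, where $Q_t:\ab\to\ab_2(\ns)$ has degree at most $2$. Taking $t=\sigma x$ gives
\[
\phi(x)=\phi(\sigma x)+Q_{\sigma x}(x).
\]
Thus $\phi$, and hence $F\circ\phi$, factors through the map
\[
P=\big(\sigma,(Q_t)_{t\in K}\big):\ab\to K\times\ab_2(\ns)^K.
\]
This map has degree at most $2$, and the order of its target is bounded in terms of $m$ and $\delta$. The theorem follows from \eqref{eq:corr} and \eqref{eq:four}.
\end{proof}

\section{Projected phase polynomials and the $U^{k+1}$-norm}\label{sec:proj}

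\begin{proof}[Proof of Theorem \ref{thm:proj}]
Take $\ns,\phi,F$ from Proposition \ref{prop:red}, and $\Phi:G\to\ns$ from Proposition \ref{prop:cover}, so that $|G|\le N^{kC}$. Let $n$ be the rank of $\ab$, and let $\tau:\mb{Z}^n\to\ab$ be a surjective homomorphism. By Proposition \ref{prop:cover}(ii) we have $\phi\circ\tau=\Phi\circ P$, where $P:\mb{Z}^n\to G$ has degree at most $k$. Since $G$ has torsion $m^{k^2}$, it follows from \eqref{eq:per} that $P$ has period $L=m^{k^2+k}$ in each coordinate. Hence $P$ and $\tau$ descend to $B=\mb{Z}_L^n$, which has rank $n$.

Apply \eqref{eq:four} to $f\circ\tau$ and $h=F\circ\Phi$. By \eqref{eq:corr}, we obtain a phase $\psi=\chi\circ P$ of degree at most $k$ on $B$ such that
\[
\big|\mb{E}_{x\in\ab}f(x)\overline{\psi_{*\tau}(x)}\big|=\big|\mb{E}_{y\in B}f(\tau(y))\overline{\psi(y)}\big|\ge\eta N^{-kC}.\qedhere
\]
\end{proof}

\section{Final remarks}

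\noindent The operations $*_p$ also show that any morphism $\phi$ between finite $k$-step nilspaces acts separately on the primary factors, which is \cite[Proposition 3.15]{CGS}. Indeed, take $m$ to be the product of the two cardinalities. The identity $\phi(o*_px)=\phi(o)*_p\phi(x)$ then says that the $p$-coordinate of $\phi(x)$ depends only on the $p$-coordinate of $x$.

Like those in \cite{CGS}, our proofs of Theorems \ref{thm:U3} and \ref{thm:proj} give no effective value of $\varepsilon$, because they rely on Theorem \ref{thm:CS}. Nor do they recover the theorem of \cite{JST2}, which gives a correlating phase of degree $k$ on $\ab$ itself for every $k$. The obstacle is that the lift $P$ in Section \ref{sec:proj} need not descend to $\ab$.

\begin{question}
Can the construction in Subsection \ref{sub:cover} be modified so as to give a comparably short proof of the inverse theorem of \cite{JST2}?
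\end{question}

\end{document}
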